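\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\title{Optimal bounds for unavoidable colorful patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
Color the edges of $K_n$ with $r$ colors so that each color has density at least $\ep$. Bowen, Lamaison and M\"uyesser proved that if $n\geq \ep^{-c(r)k}$, then all $r$ colors appear on a union of monochromatic $k$-cliques, any two of which are joined in a single color. Their constant $c(r)$ is superexponential in $r$, and they asked whether it can be made subexponential. We show that $n\geq (r+1)^{100rk}\ep^{-k}$ suffices, and that the true threshold is $(r^r/\ep)^{\Theta(k)}$, with absolute implied constants, for all $r,k\geq 2$ and $0<\ep<1/r$. In particular, the best possible $c(r)$ is linear in $r$. Our bound also gives a Tur\'an-type theorem of Gir\~ao and Hancock with an explicit constant that does not depend on $k$.
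\end{abstract}

\section{Introduction}
Ramsey's theorem says that a large edge-colored complete graph has a large monochromatic clique. Quantitatively, the argument of Erd\H{o}s and Szekeres \cite{ES} shows that every $r$-coloring of the edges of a complete graph on $r^{rk}$ vertices has a monochromatic $K_k$. This paper concerns ordered substructures in which \emph{every} color is visible. These can only be forced if no color is too rare.

\begin{definition}
A coloring $\chi:E(K_n)\to[r]$ is \emph{$\ep$-balanced} if each of the $r$ colors is used on at least $\ep\binom n2$ edges.
\end{definition}

The structures that one can hope to force were identified by Bowen, Lamaison and M\"uyesser \cite{BLM}, whose terminology we use.

\begin{definition}
An edge-colored complete graph is \emph{blockwise monochromatic} if its vertex set is split into parts of size $k$, so that each part spans a single color and any two parts are joined in a single color. It is \emph{$(r,k)$-unavoidable} if, in addition, it uses all $r$ colors and loses a color whenever a part is deleted. We write $\F_k^r$ for the family of $(r,k)$-unavoidable graphs, and $R_\ep^r(\F_k^r)$ for the least $N$ such that, for all $n\geq N$, every $\ep$-balanced $r$-coloring of $K_n$ contains a member of $\F_k^r$.
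\end{definition}

For two colors, the finiteness of this number was conjectured by Bollob\'as and proved by Cutler and Mont\'agh \cite{CM}. Fox and Sudakov \cite{FS} then showed that it is $\ep^{-\Theta(k)}$. The main theorem of \cite{BLM} treats any number of colors and states that
\begin{equation}\label{eq:old}
R_\ep^r(\F_k^r)\leq \ep^{-c(r)k}.
\end{equation}
The constant produced by the proof is at least $2^{r+3}r^{r+1}$, and the authors ask for one that is subexponential in $r$.

Later work has concentrated on the range where $r$ and $k$ are fixed and $\ep$ tends to zero. Gir\~ao and Narayanan \cite{GN} proved that, for $r=2$, it is enough to have $C(k)n^{2-1/k}$ edges of each color. For general $r$, Bowen, Hansberg, Montejano and M\"uyesser \cite{BHMM} obtained $C(r,k)n^{2-1/(kr^{r-1})}$ and conjectured the exponent $2-1/k$, which was confirmed by Gir\~ao and Hancock \cite{GH}. Their theorem amounts to $R_\ep^r(\F_k^r)\leq C'(r,k)\ep^{-k}$ with an unspecified constant $C'(r,k)$, so it leaves the question about \eqref{eq:old} open.

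Our main result strengthens both \eqref{eq:old} and the theorem of Gir\~ao and Hancock.

\begin{theorem}\label{thm:upper}
For all integers $r,k\geq 2$ and all $0<\ep<1/r$, we have
\[R_\ep^r(\F_k^r)\leq (r+1)^{100rk}\,\ep^{-k}.\]
\end{theorem}

The bound is tight in all three parameters at once, up to an absolute constant in the exponent.

\begin{theorem}\label{thm:lower}
For all integers $r,k\geq 2$ and all $0<\ep<1/r$, we have
\[R_\ep^r(\F_k^r)\geq \left(r^r/\ep\right)^{k/330}.\]
\end{theorem}

Thus, with absolute implied constants,
\[\log R_\ep^r(\F_k^r)=\Theta\bigl(k\,(r\log r+\log(1/\ep))\bigr).\]
This settles the question from \cite{BLM}. Since $r+1\leq\ep^{-2}$, we may take $c(r)=200r+1$ in \eqref{eq:old}. On the other hand, Theorem \ref{thm:lower} with $\ep=1/(2r)$ shows that $c(r)\geq r/660$ is necessary. When $\ep\leq r^{-r}$, an absolute constant can replace $c(r)$. We exclude $k=1$ because every coloring that uses all colors contains a member of $\F_1^r$.

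Taking $\ep=(r+1)^{100r}n^{-1/k}$ in Theorem \ref{thm:upper} gives its Tur\'an form, which needs no assumption on $n$.

\begin{corollary}\label{cor:turan}
Let $r,k\geq2$. Every $r$-coloring of $K_n$ with at least $(r+1)^{100r}n^{2-1/k}$ edges of each color contains a member of $\F_k^r$.
\end{corollary}

We show in Proposition \ref{prop:turan} that the exponent $k$ of $1/\ep$ in Theorem \ref{thm:upper} cannot be lowered, for any fixed $r\geq2$ and $k\geq3$, without improving the exponent in the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. The same proposition shows that for $k=3$ the best constant in Corollary \ref{cor:turan} is $r^{\Theta(r)}$ as $r\to\infty$. We have not tried to optimize the absolute constants.

\section{Proof of Theorem \ref{thm:upper}}
If a blockwise monochromatic graph uses all $r$ colors, then deleting parts for as long as no color is lost leaves a member of $\F_k^r$. As in \cite{BLM}, we therefore look for $2r$ monochromatic $k$-cliques $X_1,Y_1,\dots,X_r,Y_r$, any two joined in one color, with $X_i$ joined to $Y_i$ in color $i$.

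We choose these one pair at a time, keeping candidate sets $A_i,B_i$ for each color $i$ that is still waiting. The difficulty with this plan is pointed out in \cite[Section 2.1]{BHMM}: once $A_i$ and $B_i$ are restricted to monochromatic neighborhoods of a chosen clique, there may be no edge of color $i$ left between them. We get around this by tracking the number of homomorphic copies of $K_{k,k}$ of color $i$ between $A_i$ and $B_i$, in place of the sizes of the sets or their density. The key point, Lemma \ref{lem:edge}, is that requiring two $k$-tuples to be joined in some single color costs only a factor $(r+1)^{k^2}$ in such counts, whatever has been required before. This bounds the total loss in one round. To keep the losses of all rounds from falling on the same color, we give the colors weights that change from round to round.

Throughout this section we fix an $r$-coloring $\chi$ of the complete graph on an $n$-element set $V$, and we put
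\[q:=r+1,\qquad \rho:=r^{rk},\qquad L:=q^{14k^2}.\]
We set $\chi(v,v):=0$, so that every ordered pair in $V\times V$ has one of the $q$ colors $0,1,\dots,r$. For $\x\in V^k$, let $N^c(\x)$ be the set of $v\in V$ with $\chi(x_s,v)=c$ for all $s\in[k]$. Tuples $\x,\y\in V^k$ are \emph{joined in color $c$} if $\chi(x_s,y_t)=c$ for all $s,t\in[k]$. For $A,B\subseteq V$, not necessarily disjoint, let $\beta_c(A,B)$ be the number of pairs $(\x,\y)\in A^k\times B^k$ that are joined in color $c$.

A tuple is a \emph{clique} if its $k$ entries are distinct and span a monochromatic $K_k$. If $\x$ is a clique, then $N^0(\x)$ is empty because $k\geq2$, and for $c\in[r]$ the set $N^c(\x)$ contains no entry of $\x$.

We need two standard counting facts. The first is the double count behind \cite{KST}, also known as Sidorenko's inequality for $K_{k,k}$. The second is an averaging argument of Erd\H{o}s \cite{E}.

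\begin{lemma}\label{lem:sid}
If $A,B\subseteq V$ are nonempty and a fraction $p$ of the pairs in $A\times B$ have color $c$, then $\beta_c(A,B)\geq p^{k^2}|A|^k|B|^k$.
\end{lemma}
\begin{proof}
For $v\in B$, let $d(v)$ be the number of $u\in A$ with $\chi(u,v)=c$. By convexity,
\[\sum_{\x\in A^k}|N^c(\x)\cap B|=\sum_{v\in B}d(v)^k\geq p^k|A|^k|B|.\]
By convexity again, $\beta_c(A,B)=\sum_{\x\in A^k}|N^c(\x)\cap B|^k\geq|A|^k(p^k|B|)^k$.
\end{proof}

\begin{lemma}\label{lem:cliques}
For every $P\subseteq V$, at least $\rho^{-k}|P|^k-1$ of the tuples in $P^k$ are cliques.
\end{lemma}
\begin{proof}
This is trivial if $|P|<\rho$. Otherwise, every $\rho$-subset of $P$ contains a monochromatic $K_k$. The number of monochromatic copies of $K_k$ in $P$ is therefore at least
\[\binom{|P|}{\rho}\Big/\binom{|P|-k}{\rho-k}=\binom{|P|}{k}\Big/\binom{\rho}{k}\geq(|P|/\rho)^k.\qedhere\]
\end{proof}

A \emph{template} is a finite simple graph $H$ in which each edge $uv$ has a color $c(uv)\in\{0,\dots,r\}$ and each vertex $u$ has a \emph{domain} $D_u\subseteq V$. A \emph{placement} of $H$ assigns a tuple $\x_u\in D_u^k$ to each vertex $u$, so that $\x_u$ and $\x_v$ are joined in color $c(uv)$ for every edge $uv$. We write $\hom(H)$ for the number of placements.

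If all the other tuples are fixed, the conditions on $\x_u$ apply to each of its entries separately. Its possible values thus form a Cartesian power $P^k$. If $u$ and $v$ are nonadjacent, the possible values of $(\x_u,\x_v)$ likewise form a set $P^k\times Q^k$. A similar product structure is used by Gir\~ao, Hunter and Wigderson \cite{GHW} to find blowups of triangle-free graphs. Our templates will contain triangles, but we may choose the color of each edge at the moment we add it.

\begin{lemma}\label{lem:edge}
Let $u$ and $v$ be distinct nonadjacent vertices of a template $H$, and let $H_c$ be obtained from $H$ by adding the edge $uv$ with color $c$. Then $\hom(H_c)\geq q^{-k^2}\hom(H)$ for some $c\in\{0,\dots,r\}$.
\end{lemma}
\begin{proof}
Let $\omega$ be a placement of $H-u-v$. Its extensions to $H$ correspond to the elements of $P_\omega^k\times Q_\omega^k$ for some $P_\omega,Q_\omega\subseteq V$, and it has exactly $\beta_c(P_\omega,Q_\omega)$ extensions to $H_c$. Suppose that both sets are nonempty, and let $p_c$ be the fraction of $P_\omega\times Q_\omega$ with color $c$. Since $p_0+\dots+p_r=1$, Lemma \ref{lem:sid} and convexity give
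\[\sum_{c=0}^r\beta_c(P_\omega,Q_\omega)\geq|P_\omega|^k|Q_\omega|^k\sum_{c=0}^rp_c^{k^2}\geq q^{1-k^2}|P_\omega|^k|Q_\omega|^k.\]
Summing over $\omega$ yields $\sum_c\hom(H_c)\geq q^{1-k^2}\hom(H)$, and one of the $q$ terms is at least the average.
\end{proof}

The next lemma carries out one round of the construction.

\begin{lemma}\label{lem:round}
Let $j\in[r]$ and $A,B\subseteq V$ satisfy $\beta_j(A,B)\geq L^rn^k$. Let $I\subseteq[r]$. For each $i\in I$, let $A_i,B_i\subseteq V$ satisfy $\beta_i(A_i,B_i)>0$ and let $w_i$ be a positive integer, where $\sum_{i\in I}w_i\leq3r$. Then there are cliques $\x\in A^k$ and $\y\in B^k$ joined in color $j$, and subsets $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$ for $i\in I$, such that:
\begin{enumerate}
\item each of the sets $A_i'$ and $B_i'$ lies in $N^c(\x)\cap N^{c'}(\y)$ for some $c,c'\in[r]$, which may depend on the set;
\item $\displaystyle\prod_{i\in I}\left(\frac{\beta_i(A_i',B_i')}{\beta_i(A_i,B_i)}\right)^{w_i}\geq L^{-r}$.
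\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z:=\beta_j(A,B)$ and $\Pi:=\prod_{i\in I}\beta_i(A_i,B_i)^{w_i}$. Start with the following template, which is a matching. It has an edge $ab$ of color $j$ whose ends have domains $A$ and $B$. For each $i\in I$, it has $w_i$ further edges of color $i$, each having one end with domain $A_i$ and one with domain $B_i$. This template has exactly $Z\Pi$ placements.

Using Lemma \ref{lem:edge}, add one by one all edges between $\{a,b\}$ and the other vertices. There are at most $12r$ of them, so the resulting template $H$ satisfies
\[\hom(H)\geq q^{-12rk^2}Z\Pi.\]

Next we make $\x_a$ and $\x_b$ into cliques. Each of $H-a$ and $H-b$ has at most $n^k\Pi$ placements. Given a placement of $H-a$, the possible values of $\x_a$ form a set $P^k$. Apply Lemma \ref{lem:cliques} to each such $P$ and sum. This shows that the number $M_1$ of placements of $H$ in which $\x_a$ is a clique satisfies
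\[M_1\geq\rho^{-k}\hom(H)-n^k\Pi.\]
Now do the same for $\x_b$, summing only over those placements of $H-b$ in which $\x_a$ is a clique. The number $M_2$ of placements of $H$ in which both tuples are cliques satisfies
\[M_2\geq\rho^{-k}M_1-n^k\Pi\geq\left(\rho^{-2k}q^{-12rk^2}Z-2n^k\right)\Pi.\]
Since $(q/r)^r\geq2$, we have $\rho^{2k}=r^{2rk^2}\leq q^{2rk^2}/4$. Together with $n^k\leq L^{-r}Z$, this gives
\[M_2\geq(4L^{-r}Z-2n^k)\Pi\geq L^{-r}Z\Pi.\]

The pair $(\x_a,\x_b)$ takes at most $Z$ values. Hence some pair of cliques $(\x,\y)\in A^k\times B^k$, joined in color $j$, extends to at least $L^{-r}\Pi$ placements of $H$. For each vertex $u\notin\{a,b\}$, let
\[D_u':=D_u\cap N^{c(au)}(\x)\cap N^{c(bu)}(\y).\]
The number of extensions of $(\x,\y)$ is the product of $\beta_{c(uv)}(D_u',D_v')$ over the matching edges $uv$ other than $ab$. This product is positive, so no $D'_u$ is empty, and therefore none of the colors $c(au),c(bu)$ is $0$.

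For each $i\in I$, take the one among the $w_i$ corresponding edges whose factor is largest. Let $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$ be the sets $D'_u$ at its two ends. Then the first property holds, and $\prod_{i\in I}\beta_i(A_i',B_i')^{w_i}\geq L^{-r}\Pi$, which is the second.
\end{proof}

With all weights equal to $1$, one color could lose a factor $L^r$ in every round, and we would only get a bound of the form $r^{O(r^2k)}\ep^{-k}$. We choose better weights using a barrier potential, an idea borrowed from Batson, Spielman and Srivastava \cite{BSS}. Below, $g_i$ should be thought of as the loss that color $i$ can still afford.

\begin{lemma}\label{lem:weights}
Let $I\subseteq[r]$, and let $(g_i)_{i\in I}$ be positive reals with $\sum_{i\in I}1/g_i\leq1/4$. Then there are positive integers $(w_i)_{i\in I}$ with $\sum_{i\in I}w_i\leq3r$ and with the following property. Whenever $(\ell_i)_{i\in I}$ are nonnegative reals with $\sum_{i\in I}w_i\ell_i\leq r$, the numbers $g_i':=g_i+2-\ell_i$ are positive and satisfy $\sum_{i\in I}1/g_i'\leq1/4$.
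\end{lemma}
\begin{proof}
We may assume that $I$ is nonempty. Put $S_1:=\sum_ig_i^{-1}$, $S_2:=\sum_ig_i^{-2}$, and
\[w_i:=\left\lceil\frac{r}{g_iS_1}+\frac{r}{g_i^2S_2}\right\rceil.\]
Then $\sum_iw_i\leq2r+|I|\leq3r$. If the $\ell_i$ are nonnegative and $\sum_iw_i\ell_i\leq r$, then
\[\sum_i\frac{\ell_i}{g_i}\leq S_1\leq\frac14\qquad\text{and}\qquad\sum_i\frac{\ell_i}{g_i^2}\leq S_2.\]
The first inequality gives $\ell_i\leq g_i/4$. As $g_i\geq4$, it follows that $\frac34g_i\leq g_i'\leq\frac32g_i$. Hence
\[\frac1{g_i'}-\frac1{g_i}=\frac{\ell_i}{g_ig_i'}-\frac{2}{g_ig_i'}\leq\frac43\left(\frac{\ell_i}{g_i^2}-\frac1{g_i^2}\right).\]
By the second inequality, the sum of the right-hand side over $i\in I$ is at most zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $\chi$ is $\ep$-balanced and that $n\geq q^{98rk}(2/\ep)^k$. The ceiling of this quantity is at most $q^{100rk}\ep^{-k}$, so it suffices to find a member of $\F_k^r$. Each color $i\in[r]$ occupies at least a fraction $\ep(n-1)/n\geq\ep/2$ of $V\times V$. By Lemma \ref{lem:sid},
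\begin{equation}\label{eq:start}
\beta_i(V,V)\geq(\ep/2)^{k^2}n^{2k}\geq q^{98rk^2}n^k=L^{7r}n^k.
\end{equation}

We perform $r$ rounds. After $m$ rounds we will have cliques $\x_1,\y_1,\dots,\x_m,\y_m$ and, for each $i$ with $m<i\leq r$, sets $A_i,B_i\subseteq V$ and a positive real $g_i$, such that:
\begin{itemize}
\item[(a)] any two of the cliques are disjoint and joined in a single color, and $\x_l$ is joined to $\y_l$ in color $l$ for all $l\leq m$;
\item[(b)] for each of the cliques $\mathbf z$, each of the sets $A_i$ and $B_i$ lies in $N^c(\mathbf z)$ for some $c\in[r]$;
\item[(c)] $\beta_i(A_i,B_i)=L^{g_i-4r-2m}\beta_i(V,V)$ for all $i>m$, and $\sum_{i>m}1/g_i\leq1/4$.
\end{itemize}
For $m=0$, take $A_i=B_i=V$ and $g_i=4r$.

Suppose that $m<r$ rounds are complete. Let $j:=m+1$ and $I:=\{j+1,\dots,r\}$. By (c) and \eqref{eq:start},
\[\beta_j(A_j,B_j)\geq L^{-6r}\beta_j(V,V)\geq L^rn^k.\]
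Take the weights $(w_i)_{i\in I}$ that Lemma \ref{lem:weights} provides for $(g_i)_{i\in I}$, and apply Lemma \ref{lem:round} with these weights and with $A=A_j$, $B=B_j$. We obtain cliques $\x_j,\y_j$ and subsets $A_i',B_i'$ for $i\in I$.

By (b), each new clique is disjoint from each old one and joined to it in a single color. The two new cliques are joined in color $j\neq0$, so they are also disjoint from each other. Thus (a) is preserved. The first property in Lemma \ref{lem:round} shows that (b) holds for the sets $A_i',B_i'$.

Finally, define $\ell_i\geq0$ by $\beta_i(A_i',B_i')=L^{-\ell_i}\beta_i(A_i,B_i)$. The second property in Lemma \ref{lem:round} says that $\sum_{i\in I}w_i\ell_i\leq r$. With $g_i':=g_i+2-\ell_i$ we have
\[\beta_i(A_i',B_i')=L^{g_i'-4r-2(m+1)}\beta_i(V,V),\]
and Lemma \ref{lem:weights} shows that the $g_i'$ are positive with $\sum_{i\in I}1/g_i'\leq1/4$. So (c) is preserved too.

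After $r$ rounds, (a) gives a blockwise monochromatic graph in which every color appears. It contains a member of $\F_k^r$.
\end{proof}

\section{Colorings without Unavoidable Patterns}
In this section we prove Theorem \ref{thm:lower} and the sharpness statements for Corollary \ref{cor:turan}. A member of $\F_k^r$ has at least two parts, and in each color it contains a $K_k$ or a $K_{k,k}$. Moreover, two vertices of the same part send the same color to any third vertex of the member.

We begin with the dependence on $\ep$. This is essentially the random construction of \cite{FS,BLM}, adjusted to cover the whole range of parameters.

\begin{lemma}\label{lem:eps}
For $r,k\geq2$ and $0<\ep<1/r$, we have $R_\ep^r(\F_k^r)\geq\ep^{-k/10}$.
\end{lemma}
\begin{proof}
Let $s:=\lfloor1/\ep\rfloor$, so that $s\geq r$ and $s^2\geq2s\geq1/\ep$. If $2s$ divides $n$, then $M:=\binom n2/s$ is an integer with $M\geq\ep\binom n2$ and $rM\leq\binom n2$. Any $n$-vertex graph with $M$ edges is then the class of color $1$ in some $\ep$-balanced $r$-coloring.

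If $k\leq4$, take $n=2s\geq1/\ep$. Then $M=n-1$, and we let color $1$ form a spanning star with center $z$. A member of $\F_k^r$ would have to contain $z$. If $y$ is another vertex in the part of $z$ and $x$ lies in a different part, then $\chi(xz)=1\neq\chi(xy)$, a contradiction.

If $k\geq5$, let $n$ be the largest multiple of $2s$ with $n\leq s^{(k-1)/2}$. Then $n\geq s^{(k-1)/2}/2\geq s^{k/5}\geq\ep^{-k/10}$. A uniformly random graph with $M$ edges contains any $e$ given edges with probability at most $s^{-e}$. Its expected total number of copies of $K_k$ and $K_{k,k}$ is thus at most
\[\frac{n^k}{k!}s^{-k(k-1)/2}+n^{2k}s^{-k^2}\leq\frac1{k!}+s^{-k}<1.\]
So we can choose color $1$ to contain neither graph.
\end{proof}

To obtain the factor $r^{\Omega(rk)}$, we force any member of $\F_k^r$ to have a part inside each of $\Omega(r)$ prescribed sets, and we color between these sets at random.

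\begin{lemma}\label{lem:random}
Let $h\geq1$ and $k\geq2$, and let $U_1,\dots,U_h$ be disjoint sets of size $m$, where $1\leq m\leq h^{3k(h-1)/8}$. The complete graph on their union has an $h$-coloring in which there are no $k$-sets $X_1\subseteq U_1,\dots,X_h\subseteq U_h$ with every two of them joined in a single color.
\end{lemma}
\begin{proof}
In a uniformly random coloring, the expected number of such choices is
\[\binom mk^hh^{-(k^2-1)\binom h2}<\left(m^kh^{-(k^2-1)(h-1)/2}\right)^h\leq1,\]
where we used $3k^2/8\leq(k^2-1)/2$.
\end{proof}

\begin{lemma}\label{lem:colors}
For $r\geq32$, $k\geq2$ and $0<\ep<1/r$, we have $R_\ep^r(\F_k^r)\geq r^{rk/32}$.
\end{lemma}
\begin{proof}
Let $h:=\lfloor r/4\rfloor$, let $m$ be the largest even integer with $m\leq h^{3k(h-1)/8}$, and let $n:=rm$. As $h\geq\sqrt r$ and $h-1\geq r/6$, we have $n\geq2m\geq h^{3k(h-1)/8}\geq r^{rk/32}$. We construct a coloring of $K_n$ that has no member of $\F_k^r$ and has exactly $M:=\binom n2/r=m(n-1)/2$ edges of each color.

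Take disjoint $m$-sets of vertices $U_1,\dots,U_h$. Let $U$ be their union and $W$ its complement, so that $|U|\leq n/4$. We color in three steps.
\begin{enumerate}
\item Color the edges inside $U$ as in Lemma \ref{lem:random}. Then split each color class into as few classes of size at most $M$ as possible, which preserves the conclusion of that lemma. At most $h+\binom{|U|}2/M\leq5r/16$ classes result. Give them distinct colors from $\{h+1,\dots,r\}$, and call these colors \emph{inner}.
\item For each $i\in[h]$, give color $i$ to exactly $M$ of the $m|W|\geq M$ edges between $U_i$ and $W$. Color the other edges between $U$ and $W$ with non-inner colors, so that no color has more than $M$ edges. This is possible because there are at least $11r/16$ non-inner colors, and $|U||W|\leq n^2/4\leq\frac{11}{16}\binom n2=\frac{11r}{16}M$.
\item Color the edges inside $W$ so that every color ends up with exactly $M$ edges.
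\end{enumerate}
Note that for $i\in[h]$, color $i$ appears only between $U_i$ and $W$.

Suppose that the coloring contains a member of $\F_k^r$. For each $i\in[h]$, this member has an edge $u_iv_i$ of color $i$, with $u_i\in U_i$ and $v_i\in W$. Let $X_i$ be the part containing $u_i$, and pick $l\in[h]\setminus\{i\}$. If some $x\in X_i$ were in $W$, then $xu_l$ would have the same color as $u_iu_l$. That color is inner, and no inner color appears between $U$ and $W$. Hence $X_i\subseteq U$, and in particular $v_i\notin X_i$. Every vertex of $X_i$ is then joined to $v_i$ in color $i$, which forces $X_i\subseteq U_i$. The parts $X_1,\dots,X_h$ now contradict the first step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $R:=R_\ep^r(\F_k^r)$. We have $R\geq r^{rk/320}$: for $r\geq32$ this follows from Lemma \ref{lem:colors}, and for $r<32$ it follows from Lemma \ref{lem:eps}, since $1/\ep>r$. Using Lemma \ref{lem:eps} once more, $R^{330}=R^{320}R^{10}\geq r^{rk}\ep^{-k}$.
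\end{proof}

Our last construction shows that the two factors in Theorem \ref{thm:upper} can be needed simultaneously. As usual, $\ex(N,K_{k,k})$ is the largest number of edges in a $K_{k,k}$-free graph on $N$ vertices. The case $r=2$ is the construction of Gir\~ao and Narayanan \cite{GN}.

\begin{proposition}\label{prop:turan}
Let $r\geq2$ and $k\geq3$, and put $h:=\lfloor r/2\rfloor$ and $m:=\lfloor h^{3(h-1)/4}\rfloor$. For all sufficiently large $N$, there is an $r$-coloring of $K_{hmN}$ that contains no member of $\F_k^r$ and has at least $\frac12m^2\ex(N,K_{k,k})$ edges of each color.
\end{proposition}
\begin{proof}
Let $G$ be a bipartite $K_{k,k}$-free graph on $[N]$ with at least $\frac12\ex(N,K_{k,k})$ edges. Apply Lemma \ref{lem:random}, with $2$ in place of $k$, to color the pairs in $U=U_1\cup\dots\cup U_h$ with the colors $h+1,\dots,2h$.

Our vertex set is $U\times[N]$. Consider the edge between $(u,x)$ and $(u',x')$. If $u$ and $u'$ lie in different sets $U_i$, give it the color of $uu'$. If $u,u'\in U_i$, possibly with $u=u'$, and $xx'\in E(G)$, give it color $i$. Each color $i\in[h]$ now has $m^2e(G)$ edges. Since $G$ is bipartite, $\Omega(N^2)$ edges remain, and we share them evenly among the colors $h+1,\dots,r$. As $\ex(N,K_{k,k})=o(N^2)$, every color has enough edges.

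Suppose that there is a member of $\F_k^r$, and let $i\in[h]$. Color $i$ forms a bipartite graph and $k\geq3$, so this color must join two parts, both inside $U_i\times[N]$. Their projections to $[N]$ are completely joined in $G$, so one of the projections has fewer than $k$ elements. The corresponding part contains two vertices with the same second coordinate. Their first coordinates form a $2$-set $X_i\subseteq U_i$. Any two of $X_1,\dots,X_h$ are joined in a single color, contrary to the choice of the coloring on $U$.
\end{proof}

For fixed $r\geq2$ and $k\geq3$, it follows that a bound $R_\ep^r(\F_k^r)=O(\ep^{-\kappa})$ implies $\ex(N,K_{k,k})=O(N^{2-1/\kappa})$. For $\kappa<k$ this would contradict the conjecture that $\ex(N,K_{k,k})=\Omega(N^{2-1/k})$, which Brown \cite{B} proved for $k=3$. For $k=3$ and $n=hmN$, the proposition and Brown's theorem give $\Omega(m^{1/3}h^{-2}n^{5/3})$ edges of each color. The best constant in Corollary \ref{cor:turan} is therefore $r^{\Theta(r)}$ in this case.

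\section{Discussion}
Theorems \ref{thm:upper} and \ref{thm:lower} determine the logarithm of $R_\ep^r(\F_k^r)$ up to an absolute constant factor. They do not determine the exact exponent of $1/\ep$ for general fixed $k$. The exponent $k$ is optimal whenever $k\geq3$ and $\ex(N,K_{k,k})=\Omega(N^{2-1/k})$, but this estimate is open for $k\geq4$. One might try to compare the two problems without solving either.

\begin{question}
For fixed $r$ and $k$, is there a constant $C$ such that $C\cdot\ex(n,K_{k,k})$ edges of each color force a member of $\F_k^r$?
\end{question}

If $\ex(N,K_{k,k})=\Omega(N^{2-1/k})$ for some $k\geq3$, then Proposition \ref{prop:turan} shows that the constant in Corollary \ref{cor:turan} must be at least $r^{\Omega(r/k)}$ once $r$ is large in terms of $k$. Our upper bound is $r^{O(r)}$, and Theorem \ref{thm:lower} shows that this order is needed if the corollary is to hold for all $n$. We do not know whether it is still needed for large $n$.

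\begin{question}
If $n$ is sufficiently large in terms of $r$ and $k$, can the constant in Corollary \ref{cor:turan} be replaced by $O(1)\cdot r^{O(r/k)}$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, \textit{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.
\bibitem{BHMM} M. Bowen, A. Hansberg, A. Montejano and A. M\"uyesser, \textit{Colored unavoidable patterns and balanceable graphs}, arXiv:1912.06302.
\bibitem{BLM} M. Bowen, A. Lamaison and A. M\"uyesser, \textit{Finding unavoidable colorful patterns in multicolored graphs}, Electron. J. Combin. 27(4) (2020), P4.4.
\bibitem{B} W. G. Brown, \textit{On graphs that do not contain a Thomsen graph}, Canad. Math. Bull. 9 (1966), 281--285.
\bibitem{CM} J. Cutler and B. Mont\'agh, \textit{Unavoidable subgraphs of colored graphs}, Discrete Math. 308 (2008), 4396--4413.
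\bibitem{E} P. Erd\H{o}s, \textit{On the number of complete subgraphs contained in certain graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 459--464.
\bibitem{ES} P. Erd\H{o}s and G. Szekeres, \textit{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.
\bibitem{FS} J. Fox and B. Sudakov, \textit{Unavoidable patterns}, J. Combin. Theory Ser. A 115 (2008), 1561--1569.
\bibitem{GH} A. Gir\~ao and R. Hancock, \textit{Two Ramsey problems in blowups of graphs}, arXiv:2205.12826.
\bibitem{GHW} A. Gir\~ao, Z. Hunter and Y. Wigderson, \textit{Blowups of triangle-free graphs}, Advances in Combinatorics 2025:10.
\bibitem{GN} A. Gir\~ao and B. Narayanan, \textit{Tur\'an theorems for unavoidable patterns}, arXiv:1907.00964.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \textit{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.
\end{thebibliography}
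\end{document}
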